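\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sure Screening by Copula-based Partial Correlation:\\ a Short and Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xia and Li proposed screening ultrahigh dimensional predictors by a copula-based partial correlation (CPC). Their main theorem is the sure screening property in the presence of a diverging number of conditional variables. We give a short proof of this theorem, with the same exponential bound. The sample CPC differs from an average of independent variables only through residuals whose sign is changed by estimation. We count these residuals by applying one deviation inequality to two Lipschitz functions, the check loss and a hinge. The argument needs no rate of convergence for the regression coefficients, no covering argument and no concentration theorem for suprema. It allows any number of conditional variables and misspecified quantile regressions.
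\end{abstract}

\section{Introduction}

Sure independence screening \citep{FL2008} ranks a large number of predictors by a simple utility and keeps those at the top. Quantile-based utilities make the ranking robust to heavy tails \citep{HWH2013}. Conditional utilities let it account for confounders \citep{BFV2016,MLT2017}. \citet{XL2021} combined these features in the CPC, which correlates the residual signs from two linear quantile regressions. A nonparametric relative was later studied by \citet{X2021}. The main screening result of \citet{XL2021}, Theorem 3.3 in the arXiv version, says that all $p_n$ utilities are estimated to within $Cn^{-\kappa}$, except with probability $12p_n\exp(-cq_n^{-1}n^{1-2\kappa})$. Here $q_n$ is the number of conditional variables. This is the theorem we prove.

The customary route to such a bound has two stages. The first is an exponential inequality for the Euclidean error of the regression coefficients, such as Lemma 3.2 of \citet{HWH2013}. It typically rests on symmetrisation, contraction and a concentration theorem for suprema. The second stage controls a process of indicator functions over a ball of coefficients. Indicators are not Lipschitz, so this calls for a separate covering or entropy argument. The proof of \citet{XL2021} is in a supplement that was not available to us. We use nothing from it, and our comparisons refer to the customary route.

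We make two simplifications. Firstly, we dominate the indicator of a sign change by a hinge function. The hinge is Lipschitz, so the inequality that locates the estimator also counts the sign changes, and the second stage needs no new tool. Secondly, we localise by a Huber-type risk rather than by the Euclidean norm. After symmetrisation and contraction, the supremum over the local set is controlled by a single scalar average, to which Bernstein's inequality applies. This removes the concentration theorem and treats all values of $q_n$ at once. The whole proof consists of one lemma, one proposition and a union bound.

Several ingredients are borrowed. The identity for the check loss is due to \citet{K1998}, and localisation by convexity is classical \citep{HP1993}. \citet{PC2022} bounded the quantile risk below by $\min(v^2,|v|)$ and combined this with Rademacher complexity; theirs is the closest earlier work in method. Pairing fitted values with a projected Rademacher vector comes from $\ell_1$ row sampling \citep{CP2015}; see also \citet{PPP2021}. Hinge surrogates are standard in classification \citep{BJM2006}. The functions $(x-a)_+$ are used to transfer tail bounds in \citet{P2003}. Our contribution is the way these devices are combined in Lemma \ref{lem} and Proposition \ref{prop}.

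Section 2 recalls the screener and states the theorem. Section 3 presents the bound on sign changes, and Section 4 contains closing remarks. Appendix A gives the complete proof. Appendix B discusses the density condition and is not needed for that proof.

\section{Copula-based Partial Correlation Screening}

\subsection{The CPC Screener}

Fix $\tau,\iota\in(0,1)$ and write $\psi_\tau(u)=\tau-I(u\le0)$, $\rho_\tau(u)=u\psi_\tau(u)$ and $\gamma=\{\tau(1-\tau)\iota(1-\iota)\}^{1/2}$. We observe $n$ independent copies of a response $Y$, predictors $X_1,\dots,X_{p_n}$ and conditional variables. The vector $\Z$ of conditional variables used for $X_j$ has dimension at most $q_n$. It may depend on $j$, which we suppress in the notation. Let
\[
\ba^0=\mathop{\rm argmin}_{\ba}\E\{\rho_\tau(Y-\Z^T\ba)-\rho_\tau(Y)\},\qquad
\bt_j^0=\mathop{\rm argmin}_{\bt}\E\{\rho_\iota(X_j-\Z^T\bt)-\rho_\iota(X_j)\}.
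\]
The subtracted terms make the expectations finite without moments of $Y$ or $X_j$. Let $\widehat\ba$ and $\widehat\bt_j$ be any minimisers of the corresponding sample averages. The population and sample utilities are
\begin{align*}
u_j&=\gamma^{-1}\big|\E\{\psi_\tau(Y-\Z^T\ba^0)\,\psi_\iota(X_j-\Z^T\bt_j^0)\}\big|,\\
\widehat u_j&=\gamma^{-1}\Big|\frac1n\sum_{i=1}^n\psi_\tau(Y_i-\Z_i^T\widehat\ba)\,\psi_\iota(X_{ij}-\Z_i^T\widehat\bt_j)\Big|.
\end{align*}
The active set is $\mathcal M_b^*=\{j:u_j>0\}$, and $s_n$ denotes its size. For a threshold $v_n$, the procedure CPC-SIS selects $\widehat{\mathcal M}_b=\{j:\widehat u_j\ge v_n\}$.

\subsection{Sure Screening Property}

Fix $\kappa>0$. The constants in the following conditions do not depend on $j$ or $n$.
\begin{enumerate}
\item[(D1)] There are constants $0<m\le M<\infty$ and $0<r\le1$ such that each of the errors $Y-\Z^T\ba^0$ and $X_j-\Z^T\bt_j^0$ has a conditional density $f(\cdot|\Z)$ with $m\le f(s|\Z)\le M$ for $|s|\le r$.
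\item[(D2)] The entries of $\Z$ are bounded in absolute value by $m_1$, and $\lambda_{\min}(\E\Z\Z^T)\ge c_{\min}>0$.
\item[(D3)] $u_j\ge C_0^*n^{-\kappa}$ for all $j\in\mathcal M_b^*$, where $C_0^*>0$.
\end{enumerate}

Condition (D3) is that of \citet{XL2021}. Their (D2) also bounds $\Z^T\ba^0$, $\Z^T\bt_j^0$ and $\lambda_{\max}(\E\Z\Z^T)$, which we do not need. Their (D1) asks that the densities be Lipschitz and positive in a neighbourhood, without displaying constants. We read this uniformly, as in condition (C3) of \citet{HWH2013}. The Lipschitz property then serves only to supply $M$. Some uniformity must be intended, since Appendix B.1 shows that the theorem is false without it. Appendix B.2 shows that uniform positivity on average over $\Z$ is enough for Lipschitz densities.

\begin{theorem}\label{thm}
(Screening Property for CPC-SIS) Assume (D1) and (D2).\\
(i) For every $C>0$ there is a constant $c>0$ such that, for all large $n$,
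\[
P\Big(\max_{1\le j\le p_n}|\widehat u_j-u_j|\ge Cn^{-\kappa}\Big)\le12p_n\exp(-cq_n^{-1}n^{1-2\kappa}).
\]
(ii) Assume also (D3), and let $v_n=C_2n^{-\kappa}$ with $C_2\le C_0^*/2$. With the constant $c$ that corresponds to $C=C_0^*/2$, we have for all large $n$
\[
P\big(\mathcal M_b^*\subset\widehat{\mathcal M}_b\big)\ge1-12s_n\exp(-cq_n^{-1}n^{1-2\kappa}).
\]
\end{theorem}

No growth condition is placed on $q_n$, so the whole range $q_n=o(n^{1-2\kappa})$ in which the bound is informative is covered. We do not assume that $\Z^T\ba^0$ and $\Z^T\bt_j^0$ are the true conditional quantiles, or that $\Z$ contains an intercept.

\section{Sign Changes of Quantile Regression Residuals}

Consider one of the regressions in Section 2, say that of $Y$ on $\Z$. Put $e=Y-\Z^T\ba^0$ and $\widehat\bd=\widehat\ba-\ba^0$. The quantity to be bounded is
\[
N=\#\big\{i:\ \psi_\tau(e_i-\Z_i^T\widehat\bd)\ne\psi_\tau(e_i)\big\}.
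\]
Replacing $\Z$ by $(\E\Z\Z^T)^{-1/2}\Z$ does not alter the errors or the fitted values. By (D2) we may therefore assume that
\begin{equation}\label{norm}
\E\Z\Z^T=\mathbf I,\qquad \|\Z\|^2\le B:=m_1^2q_n/c_{\min}.
\end{equation}
Note that $B\ge\E\|\Z\|^2\ge1$. Throughout this section, $n\ge3$ and $h>0$ satisfy
\begin{equation}\label{h}
h^2\le 1/(12\log n).
\end{equation}

\subsection{A Uniform Deviation Bound}

Define
\[
H(v)=\min(v^2,|v|),\qquad R(\bd)=\E H(\Z^T\bd),\qquad \mathcal T=\{\bd:R(\bd)\le h^2\}.
\]
For a function $g(e,v)$, write $G(\bd)=\E g(e,\Z^T\bd)$ and $\widehat G(\bd)=n^{-1}\sum_{i=1}^n g(e_i,\Z_i^T\bd)$.

\begin{lemma}\label{lem}
(Deviation Bound) Assume \eqref{norm} and \eqref{h}. Let $g(e,v)$ be measurable and $1$-Lipschitz in $v$, with $g(e,0)=0$. Then, for $0<\eps\le1$,
\[
P\Big(\sup_{\bd\in\mathcal T}|\widehat G(\bd)-G(\bd)|\ge16\eps h^2\Big)\le2\exp\Big(-\frac{n\eps^2h^2}{2B}\Big).
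\]
\end{lemma}

The choice of $\mathcal T$ matters when $q_n$ is large. Let $\Z$ be uniform on the rows of a $q\times q$ Hadamard matrix, and let $\bd$ have length $h$ and be parallel to one row. The excess quantile risk at $\bd$ is at most $\E|\Z^T\bd|=h/\sqrt q$, which is much smaller than $h^2$ when $qh^2$ is large. With $h\asymp n^{-\kappa}$, a quadratic lower bound on the Euclidean sphere of radius $h$ therefore fails once $q\gg n^{2\kappa}$. On the boundary of $\mathcal T$, the excess risk is always at least a constant multiple of $h^2$.

\subsection{The Number of Sign Changes}

\begin{proposition}\label{prop}
(Sign Stability) Assume (D1), (D2) and \eqref{h}. Put $\eps=mr/32$ and $L=\max(2M,1/r)$. Then
\[
P(N>8Lnh)\le5\exp\Big(-\frac{n\eps^2h^2}{2B}\Big).
\]
\end{proposition}

The proof applies Lemma \ref{lem} twice. The check loss shows that $\widehat\bd\in\mathcal T$, and a hinge then bounds $N$. Theorem \ref{thm} follows by taking $h$ to be a multiple of $n^{-\kappa}$.

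\section{Conclusion and Discussion}

We have proved the sure screening theorem for CPC-SIS by counting sign changes directly. The distribution of the errors enters only through linear growth of the conditional distribution function near zero. Proposition \ref{prop} concerns a single quantile regression, so it also applies to other bounded statistics built from residual signs. Taking $\Z\equiv1$ gives the screening property of the marginal copula-based correlation. As in the original theorem, the conditional sets are fixed in advance. The weak convergence and false discovery results of \citet{XL2021} are separate statements, which we neither use nor reprove.

\appendix
\section{Proofs}

\subsection{Standard Inequalities}

We use the following textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Hoeffding's and Bernstein's inequalities} \citep[Chapter 2]{BLM2013}. Let $\bar U$ be the average of $n$ independent copies of $U$, and let $t>0$. If $U$ takes values in an interval of length $l$, then $P(\bar U-\E U>t)\le\exp(-2nt^2/l^2)$. If $\E U=0$, $|U|\le b$ and $\E U^2\le\nu$, then $P(|\bar U|>t)\le2\exp\{-nt^2/(2\nu+2bt/3)\}$.
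\item[(F2)] \emph{Symmetrisation and contraction} (\citealp[Lemma 2.3.1]{VW1996}; \citealp[Theorem 4.12]{LT1991}). Let $\sigma_1,\dots,\sigma_n$ be independent symmetric signs, independent of the data. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing. For $g$ as in Lemma \ref{lem} and a bounded set $\mathcal T$,
\begin{align*}
\E\Phi\Big(\sup_{\mathcal T}|\widehat G-G|\Big)
&\le\E\Phi\Big(2\sup_{\bd\in\mathcal T}\Big|\frac1n\sum_{i=1}^n\sigma_ig(e_i,\Z_i^T\bd)\Big|\Big)\\
&\le\E\Phi\Big(4\sup_{\bd\in\mathcal T}\Big|\frac1n\sum_{i=1}^n\sigma_i\Z_i^T\bd\Big|\Big).
\end{align*}
\end{enumerate}
All these processes are continuous in $\bd$, so the suprema are measurable.

\subsection{Proof of Lemma \ref{lem}}

Put $K=n\eps^2h^2/B$. We may assume $K\ge1$, since otherwise the bound exceeds one. As $v^2=H(v)\max(1,|v|)$, every $\bd\in\mathcal T$ satisfies
\[
\|\bd\|^2=\E(\Z^T\bd)^2\le h^2\max(1,\sqrt B\|\bd\|).
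\]
Since $h\le1\le B$, this gives $\|\bd\|\le\sqrt B$, and hence $|\Z^T\bd|\le B$.

\emph{Step 1: reduction to a scalar.} Let $\bS=n^{-1}\sum_i\sigma_i\Z_i$. Let $\Z_0$ be a further independent copy of $\Z$, and let $\E_0$ denote expectation over $\Z_0$ alone. Put $\xi=\Z_0^T\bS$. By \eqref{norm}, $|\xi|\le B$ and $\bS^T\bd=\E_0(\xi\,\Z_0^T\bd)$. For $|x|,|v|\le B$ we have
\[
|xv|\le\eps H(v)+\phi(x),\qquad\text{where }\ \phi(x)=\frac{x^2}{4\eps}I(|x|\le\eps)+B^2I(|x|>\eps).
\]
This is clear if $|x|>\eps$. If $|x|\le\eps$, use $|xv|\le\eps v^2+x^2/(4\eps)$ when $|v|\le1$, and $|xv|\le\eps|v|$ when $|v|>1$. Consequently,
\[
\sup_{\bd\in\mathcal T}|\bS^T\bd|\le\eps h^2+\E_0\phi(\xi).
\]
Take $\Phi(x)=(x-8\eps h^2)_+$. Markov's inequality, (F2) and Jensen's inequality for $\E_0$ give
\begin{equation}\label{scalar}
P\Big(\sup_{\mathcal T}|\widehat G-G|\ge16\eps h^2\Big)
\le\frac{\E\Phi\big(4\eps h^2+4\E_0\phi(\xi)\big)}{8\eps h^2}
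\le\frac{\E\{\phi(\xi)-\eps h^2\}_+}{2\eps h^2}.
\end{equation}

\emph{Step 2: the scalar bound.} Given $\Z_0$, the variable $\xi$ is the average of the independent centred variables $\sigma_i\Z_i^T\Z_0$. These are bounded by $B$ and have variance $\|\Z_0\|^2\le B$. Bernstein's inequality gives $P(|\xi|>t)\le2\exp\{-nt^2/(4B)\}$ for $0<t\le1$. Therefore
\begin{align*}
\E\{\phi(\xi)-\eps h^2\}_+
&\le\frac1{4\eps}\int_{4\eps^2h^2}^\infty P(u<\xi^2\le\eps^2)\,du+B^2P(|\xi|>\eps)\\
&\le\frac{2B}{n\eps}\exp(-K)+2B^2\exp\Big(-\frac K{4h^2}\Big).
\end{align*}
The right side of \eqref{scalar} is thus at most
\[
\frac{\exp(-K)}K+\frac{B^2}{\eps h^2}\exp\Big(-\frac K{4h^2}\Big).
\]
Since $K\ge1$, we have $B\le n\eps^2h^2$, so $B^2/(\eps h^2)\le n^2$. By \eqref{h}, $\exp\{-K/(4h^2)\}\le n^{-3K}\le n^{-2}\exp(-K)$. The total is at most $2\exp(-K)$, which proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop}}

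Note that $L\ge1$, and that $16\eps\le1$ because $2mr\le1$. The functions
\[
g_1(e,v)=\rho_\tau(e-v)-\rho_\tau(e),\qquad g_2(e,v)=(|v|-|e|/2)_+
\]
both satisfy the conditions of Lemma \ref{lem}. By (D1), $P(|e|\le u\,|\,\Z)\le Lu$ for all $u\ge0$; for $u>r$ this holds because $Lu>1$. Apply Lemma \ref{lem} to $g_1$ and $g_2$, and Hoeffding's inequality to $I(|e|\le h)$. Outside an event of probability at most $5\exp\{-n\eps^2h^2/(2B)\}$, we obtain
\begin{equation}\label{good}
\sup_{\mathcal T}|\widehat G_k-G_k|<16\eps h^2\quad(k=1,2),\qquad
\frac1n\sum_{i=1}^nI(|e_i|\le h)\le(L+1)h.
\end{equation}
We show that \eqref{good} implies $N\le8Lnh$.

\emph{Step 1: the estimator lies in $\mathcal T$.} Integrating the derivative of $g_1$ in $v$ gives Knight's identity,
\[
g_1(e,v)=-v\psi_\tau(e)+\int_0^v\{I(e\le s)-I(e\le0)\}\,ds.
\]
Since $P(e=0)=0$, dominated convergence shows that $G_1$ has gradient $-\E\{\psi_\tau(e)\Z\}$ at zero. Zero minimises $G_1$, so this gradient vanishes. Let $F(\cdot|\Z)$ be the conditional distribution function of $e$. By (D1), $|F(s|\Z)-F(0|\Z)|\ge mr\min(|s|,1)$, whence
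\[
G_1(\bd)=\E\int_0^{\Z^T\bd}\{F(s|\Z)-F(0|\Z)\}\,ds\ge\frac{mr}2R(\bd)=16\eps R(\bd).
\]
By \eqref{good}, it follows that $\widehat G_1(\bd)>0$ whenever $R(\bd)=h^2$. If $R(\widehat\bd)>h^2$, then by continuity $R(t\widehat\bd)=h^2$ for some $t\in(0,1)$. But $\widehat G_1$ is convex, vanishes at zero and is minimised by $\widehat\bd$, so $\widehat G_1(t\widehat\bd)\le0$. This is a contradiction. Hence $\widehat\bd\in\mathcal T$.

\emph{Step 2: counting.} If $\psi_\tau(e-v)\ne\psi_\tau(e)$, then $|e|\le|v|$. In that case either $|e|\le h$ or $g_2(e,v)\ge|e|/2>h/2$. Thus
\[
I\{\psi_\tau(e-v)\ne\psi_\tau(e)\}\le I(|e|\le h)+\frac2h\,g_2(e,v).
\]
Moreover,
\[
\E\{g_2(e,v)\,|\,\Z\}\le|v|\,P(|e|\le2|v|\,|\,\Z)\le|v|\min(1,2L|v|)\le2LH(v),
\]
so $G_2\le2Lh^2$ on $\mathcal T$. By Step 1 and \eqref{good}, $\widehat G_2(\widehat\bd)\le(2L+1)h^2$. Therefore
\[
N/n\le(L+1)h+2(2L+1)h\le8Lh. \tag*{\qed}
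\]

\subsection{Proof of Theorem \ref{thm}}

Fix $j$. Let $N_Y$ and $N_X$ count the sign changes in the regressions of $Y$ and $X_j$ on $\Z$. Let $\bar U$ be the sample average of $U=\psi_\tau(Y-\Z^T\ba^0)\psi_\iota(X_j-\Z^T\bt_j^0)$. Each factor is bounded by one in absolute value, and takes two values that differ by one. Hence
\[
\gamma|\widehat u_j-u_j|\le\frac{N_Y}n+\frac{N_X}n+|\bar U-\E U|.
\]
Take $h=\gamma Cn^{-\kappa}/(18L)$, which satisfies \eqref{h} for all large $n$. Hoeffding's inequality gives $P(|\bar U-\E U|>h)\le2\exp(-nh^2/2)$. Together with Proposition \ref{prop} for each regression, this shows that
\[
\gamma|\widehat u_j-u_j|\le(16L+1)h<\gamma Cn^{-\kappa},
\]
except with probability $(5+5+2)\exp\{-n\eps^2h^2/(2B)\}$. In other words,
\begin{equation}\label{onej}
P\big(|\widehat u_j-u_j|\ge Cn^{-\kappa}\big)\le12\exp(-cq_n^{-1}n^{1-2\kappa}),\qquad
c=\frac{c_{\min}}2\Big(\frac{\eps\gamma C}{18Lm_1}\Big)^2.
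\end{equation}
Summing over $j$ proves (i). If $j\in\mathcal M_b^*$ is not selected, then (D3) gives $u_j-\widehat u_j>C_0^*n^{-\kappa}/2$. Summing \eqref{onej} over $j\in\mathcal M_b^*$, with $C=C_0^*/2$, proves (ii). \qed

\section{The Density Condition}

\subsection{Pointwise Positivity Is Not Enough}

Take $p_n=q_n=1$ and $\tau=\iota=1/2$. Let $Z=1$ with probability $1/4$ and $Z=1/n$ otherwise. Given $Z$, let $Y$ and $X_1$ be independent centred normal variables, with standard deviation $n^3$ if $Z=1$ and $1$ otherwise. The conditional densities are positive and $1$-Lipschitz, and $\alpha^0=\theta_1^0=u_1=0$. Every part of the original condition (D2) holds.

Uniformly in $|\alpha|\le n^2$,
\[
\sum_iZ_i\,\mathrm{sgn}(Y_i-Z_i\alpha)=\sum_{i:Z_i=1}\mathrm{sgn}(Y_i)+O_P(1).
\]
Indeed, the observations with $Z_i=1/n$ contribute at most one in total, and only $O_P(1)$ of the others have $|Y_i|\le n^2$. The sum on the right has exact order $\sqrt n$. So, with probability tending to one, the sample loss is strictly monotone on $[-n^2,n^2]$, and $|\widehat\alpha|\ge n^2$. Likewise $|\widehat\theta_1|\ge n^2$.

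The fitted values at $Z_i=1/n$ then have size at least $n$. With probability tending to one, all residuals of $Y$ at these observations share one sign, and so do those of $X_1$. Hence $\widehat u_1\ge3/4-1/4-o_P(1)$, and part (i) of the theorem fails for every $\kappa\in(0,1/2)$.

\subsection{Positivity on Average Is Enough}

Theorem \ref{thm} remains true if (D1) is replaced by the following condition.
\begin{enumerate}
\item[(D1$'$)] The conditional densities of the errors are $\ell$-Lipschitz on $\mathbb R$. For constants $\lambda,c_{\max}>0$, we have $\lambda_{\min}(\E\{f(0|\Z)\Z\Z^T\})\ge\lambda$ and $\lambda_{\max}(\E\Z\Z^T)\le c_{\max}$.
\end{enumerate}
For any one fixed distribution, the eigenvalue bounds follow from (D2) and pointwise positivity.

To prove the claim, note that an $\ell$-Lipschitz density is bounded by $M=\sqrt\ell$. Put $m=\lambda/(4c_{\max})$, $r=\min(1,m/\ell)$ and $A=\{f(0|\Z)\ge2m\}$. On $A$ we have $f(s|\Z)\ge m$ for $|s|\le r$. The complement of $A$ contributes at most $(\lambda/2)\mathbf I$ to $\E\{f(0|\Z)\Z\Z^T\}$, so $\lambda_{\min}(\E\{\Z\Z^TI_A\})\ge\lambda/(2M)$.

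Normalise so that $\E\{\Z\Z^TI_A\}=\mathbf I$. Then $\lambda_{\max}(\E\Z\Z^T)\le\Lambda:=2Mc_{\max}/\lambda$, where $\Lambda\ge1$. Also $\Lambda\|\Z\|^2\le B:=2\Lambda Mm_1^2q_n/\lambda$. Redefine $R(\bd)=\E\{H(\Z^T\bd)I_A\}$. The proof of Lemma \ref{lem} applies once $I_A$ is inserted in the identities for $\|\bd\|^2$ and $\bS^T\bd$; the variance in its Step 2 is at most $\Lambda\|\Z_0\|^2\le B$. Step 1 of Proposition \ref{prop} also applies, because the integral there is nonnegative outside $A$. It gives $\widehat\bd\in\mathcal T$, and then $G_1(\widehat\bd)\le\widehat G_1(\widehat\bd)+16\eps h^2\le h^2$.

For the count, let $\eta(e)=1$ if $e>0$ and $\eta(e)=-1$ otherwise. Replace $g_2$ by
\[
g_3(e,v)=\{h-\eta(e)(e-v)\}_+-(h-|e|)_+,
\]
which satisfies the conditions of Lemma \ref{lem}. Let $J=I\{\psi_\tau(e-v)\ne\psi_\tau(e)\}$. Considering $J=0$ and $J=1$ separately gives
\[
hJ\le g_3+hI(|e|\le h),\qquad g_3\le hI(|e-v|\le h)+2|e-v|J,\qquad |e-v|J=g_1+v\psi_\tau(e).
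\]
Hence $G_3(\widehat\bd)\le2Mh^2+2G_1(\widehat\bd)\le(2M+2)h^2$. Lemma \ref{lem} for $g_3$ and Hoeffding's inequality now give $N/n\le(2M+3)h+(2M+1)h$, with the same exceptional probability as before. Thus Proposition \ref{prop} holds with $L=\max(M,1)$ and the new $B$, and Appendix A.4 applies with only the value of $c$ changed.

\end{document}
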